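\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{stmaryrd}
\usepackage{hyperref}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\T{\mathbf{T}}
\def\PP{\mathbf{P}}
\def\OL{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\Cusp{\mathcal{S}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\aug{\mathfrak{a}}
\def\eps{\epsilon}
\def\rhobar{\overline{\rho}}
\def\abar{\overline{\alpha}}
\def\RR{\widetilde{R}}
\def\GL{\mathrm{GL}}
\def\ad{\mathrm{ad}}
\def\ord{\mathrm{ord}}
\def\Ha{\mathrm{Ha}}
\def\Frob{\mathrm{Frob}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
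\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A simpler proof of non-minimal modularity lifting in weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Calegari's integral $R=\T$ theorem for odd
two-dimensional representations of $G_{\Q}$ unramified at $p$. The descent from
higher weight needs no patching. It rests on the fact that, in weight one, $T_p$
increases the order of the pole along the supersingular locus.
\end{abstract}

\maketitle

\section{Introduction}

Calegari and Geraghty~\cite{CG} extended the Taylor--Wiles method to weight one,
and so identified the minimal deformation ring of an odd representation
unramified at~$p$ with a Hecke algebra of Katz modular forms.
Calegari~\cite{Cal} then treated non-minimal level. Unlike the theorem of Buzzard
and Taylor~\cite{BT}, these results account for torsion classes that do not come
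from characteristic zero.

Calegari's proof has three stages. The first is an $R=\T$ theorem in weight~$p$
at every Taylor--Wiles level, obtained by patching Betti and coherent cohomology
together. The second descends to weight one modulo a uniformizer, using doubled
modules and the operator~$\theta$. The third recovers the integral statement by
patching again, as in~\cite{CG}. Iyengar, Khare and Manning~\cite{IKM} later
proved theorems of the same kind for $p>3$, on Shimura curves as well. They
combine the patching of~\cite{CG} with duality, Ihara's lemma and a numerical
criterion in higher codimension.

We show that the second and third stages can be replaced by one elementary
criterion, which works modulo any power of~$p$. Fix a prime $p>2$ and a finite
extension $E/\Q_p$, with integers $\OL$ and residue field $k=\OL/\varpi$. Let
$\CC$ be the category of complete local Noetherian $\OL$-algebras with residue
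field~$k$. For $N\ge5$ prime to $p$, let $X=X_H(N)$ be the quotient of
$X_1(N)_{\OL}$ by the Sylow $p$-subgroup $H$ of $(\Z/N\Z)^\times$. As
in~\cite{Cal}, we assume throughout that $X$ is a fine moduli space. Let
$X^{\ord}$ be the complement of the supersingular points of the special fibre.

\begin{theorem}\label{theorem:criterion}
Let $A\in\CC$ be Artinian, and let $\psi:(\Z/N\Z)^\times\to\OL^\times$ be a
character of order prime to~$p$. Let
$f=\sum c_nq^n\in H^0(X^{\ord},\omega_A)$ have character~$\psi$. Suppose that for
some $t\in A$ we have
$$c_{np}+\psi(p)\,c_{n/p}=t\,c_n\qquad\text{for all }n,$$
where $c_{n/p}=0$ if $p\nmid n$. Then $f$ extends to $X$.
\end{theorem}

We now recall the main theorem of~\cite{Cal}. Let $\rhobar:G_{\Q}\to\GL_2(k)$ be
continuous, odd, absolutely irreducible and unramified at~$p$, and suppose that
all eigenvalues of its image lie in~$k$. Let $\psi$ be the Teichm\"uller lift of
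$\det\rhobar$, and $P$ the set of primes at which $\psi$ ramifies. Let $S$ be a
finite set of primes disjoint from $P\cup\{p\}$, and put
$N=\cond(\psi)\prod_{\ell\in S}\ell$. (The assumption on $X$ can always be met by
enlarging~$S$.) Fix $a_\ell\in k$ for $\ell\mid N$, and put
$a_\ell=\tr\rhobar(\Frob_\ell)$ for all other primes, $p$ included.

Write $G_\ell$ and $I_\ell$ for the decomposition and inertia groups at~$\ell$,
and $\lambda(a)$ for the unramified character sending arithmetic Frobenius
to~$a$. For $A\in\CC$, let $D^1(A)$ be the set of deformations $\rho$ of
$\rhobar$ to~$A$, together with lifts $\alpha_\ell\in A$ of $a_\ell$ for
$\ell\mid N$, such that:
\begin{enumerate}
\item $\rho$ has determinant $\psi$ and is unramified outside $N$.
\item\label{item:P} For $\ell\in P$, we have
$\rho|G_\ell\simeq\psi\lambda(\alpha_\ell)^{-1}\oplus\lambda(\alpha_\ell)$.
\item\label{item:S} For $\ell\in S$, the pair $(\rho|G_\ell,\alpha_\ell)$ lies in
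the Zariski closure of the characteristic zero pairs $(r,\alpha)$ for which
$\lambda(\alpha)$ is a quotient of~$r$ (see \S\ref{section:local}).
\end{enumerate}
Assume that $D^1(k)$ is non-empty, and let $R^1$ represent $D^1$.

\begin{theorem}[{\cite[Theorem~1.2]{Cal}}]\label{theorem:main}
Let $\T$ be the $\OL$-algebra of endomorphisms of $H^0(X,\omega_{E/\OL})$
generated by the Hecke and diamond operators. Let $\m$ be the ideal generated by
$\varpi$, the $\langle\ell\rangle-\psi(\ell)$ for $\ell\nmid N$, and the
$T_\ell-a_\ell$ for all primes~$\ell$. Then $\m$ is maximal, and there is an
isomorphism $R^1\simeq\T_\m$ which sends $\tr\rho(\Frob_\ell)$ to $T_\ell$ for
$\ell\nmid N$, and $\alpha_\ell$ to $T_\ell$ for $\ell\mid N$.
\end{theorem}

\subsection{From Theorem~\ref{theorem:criterion} to Theorem~\ref{theorem:main}}
Let $A$ be Artinian, and let $f\in A\llbracket q\rrbracket$ be the formal
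eigenform attached to an element of $D^1(A)$. Adjoin to $A$ a formal root
$\alpha$ of the characteristic polynomial of $\Frob_p$, and call the other
root~$\beta$. If $w$ is $p$-adically close to~$1$, the representation becomes
ordinary of weight~$w$. An $R=\T$ theorem in weight~$w$ and level~$N$ then shows
that $f(q)-\beta f(q^p)$ is a form of weight~$w$. Since $1$ and $\beta$ are a
basis of $A[\alpha]$, so is~$f$. Dividing by a lift of a power of the Hasse
invariant gives a form of weight one on $X^{\ord}$, and
Theorem~\ref{theorem:criterion} removes its poles. Each step can be reversed.

We prove the theorem in weight~$w$ in \S\ref{section:prelim}, by a single
application of the patching of rings from~\cite{TW}, with the framings
of~\cite{Kisin}. Section~\ref{section:katz}, which is independent of
\S\ref{section:prelim}, proves Theorem~\ref{theorem:criterion}.
Section~\ref{section:passage} combines the two.

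\begin{remark}
Apart from standard facts about modular curves, deformation theory and the Galois
representations of newforms, we quote one result, Theorem~\ref{theorem:newforms}.
It asserts that $\rhobar$ comes from ordinary newforms of regular weight and
prescribed level. This is a deep statement, but it concerns only characteristic
zero. It takes the place of the appeals in~\cite{Cal} to Serre's conjecture and
to Kisin's modularity lifting theorem. We do not need Snowden's description of
the ordinary deformation ring, or Katz's theorem on the kernel of~$\theta$. That
the representation over $\T_\m$ is unramified at~$p$ is proved along the way.
\end{remark}

\subsection{Acknowledgements}
Section~\ref{section:prelim} is a streamlined version of Calegari's first stage.
From \cite[\S2]{Cal} we take the modified local rings, the treatment of oldforms,
and the idea that the full Hecke algebra together with reduced local rings gives
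an integral theorem. The argument that completed tensor products stay reduced is
credited there to Kisin. Local rings with an eigenvalue adjoined appear
in~\cite{Snowden}, and their resolution by a scheme of lines is Kisin's
method~\cite{Kisin}. A related patching argument in arbitrary weight and minimal
level, due to Emerton, is given in~\cite{Bao}.

The recovery of a weight one form from its two stabilizations goes back to
\cite{Gross} and~\cite{BT}. Doing so over $A[\alpha]$, and deducing
unramifiedness by comparing coefficients, is the doubling method of
Wiese~\cite{Wiese} and of~\cite{CG}. Gross~\cite{Gross} handles $T_p$ in weight
one by allowing poles at the cusps. Lemma~\ref{lemma:poles} is a filtration
argument of the kind introduced by Serre~\cite{Serre}, and Boxer and
Pilloni~\cite[\S4.1]{BP} study the effect of $T_p$ on supersingular poles in
weights other than one. What we believe to be new is
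Theorem~\ref{theorem:criterion} over Artinian rings, and its use in place of
patching in weight one.

\section{Preliminaries}\label{section:prelim}

Let $\eps$ be the cyclotomic character, and $s$ the number of primes
dividing~$Np$. For each prime $v$ choose a Frobenius element $\phi_v\in G_v$,
with $\eps(\phi_p)=1$. In this section we fix a positive multiple $m$ of $p-1$
and an eigenvalue $\abar_p$ of $\rhobar(\phi_p)$. We put $w=2m+1$, and
$\abar_\ell=a_\ell$ for $\ell\mid N$. Representations of weight~$w$ will be
twisted so as to have determinant~$\psi$.

A \emph{point} of $R\in\CC$ is an $\OL$-algebra map $R\to\overline{\Z}_p$. If $R$
is reduced and $\OL$-flat, its points are Zariski dense
\cite[Corollary~2.3]{KW2}. By compactness, each open ideal then contains the
intersection of the kernels of finitely many points, which may be taken from any
given dense set. Thus $R$ is an inverse limit of reduced finite flat
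$\OL$-algebras. Such algebras are closed under tensor product, so a completed
tensor product of reduced $\OL$-flat objects of $\CC$ is reduced and $\OL$-flat.

\subsection{Local deformation rings}\label{section:local}
Let $v\mid Np$. A \emph{pair} $(r,\alpha)$ over $A\in\CC$ consists of a lift
$r:G_v\to\GL_2(A)$ of $\rhobar|G_v$ with determinant~$\psi$ and a lift
$\alpha\in A$ of~$\abar_v$. Let $\RR_v$ represent the functor of pairs. Put
$$\chi_v(\alpha)=\lambda(\alpha)\quad(v\ne p),\qquad
\chi_p(\alpha)=\eps^{-m}\lambda(\alpha).$$
A point of $\RR_v$ is \emph{ordinary} if $\chi_v(\alpha)$ is a quotient of
$r\otimes\overline{\Q}_p$. Let $R_v$ be the quotient of $\RR_v$ by the
intersection of the kernels of the ordinary points. It is reduced and $\OL$-flat.
A pair is \emph{admissible} if its classifying map factors through~$R_v$.
Conjugation by $1+M_2(\m_A)$ preserves admissibility, since the universal
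conjugate is ordinary on a dense set of points of a power series ring over~$R_v$.

For $\ell\in S$, the ring $R_\ell$ is the ring $R^{\mathrm{mod}}_\ell$ of
\cite[\S2.1]{Cal}, and condition~\eqref{item:S} means admissibility. For
$\ell\in P$, the pairs satisfying~\eqref{item:P} are parametrized freely by
$\alpha$ and the two eigenlines of inertia, so they define a formally smooth
quotient of~$\RR_\ell$. Its points are the ordinary ones, because extensions
between characters that are residually distinct on $I_\ell$ split. So
condition~\eqref{item:P} also means admissibility.

At an ordinary point of $\RR_p$, the matrix $r(\phi_p)-\alpha$ has image in the
stable line, on which inertia acts by~$\eps^m$. Hence every admissible pair
at~$p$ satisfies
\begin{equation}\label{eq:relations}
\alpha^2-\alpha\tr r(\phi_p)+\psi(p)=0,\qquad
\bigl(r(\sigma)-\eps^m(\sigma)\bigr)\bigl(r(\phi_p)-\alpha\bigr)=0
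\quad(\sigma\in I_p).
\end{equation}

\begin{lemma}\label{lemma:unramified}
Let $(r,\alpha)$ be a pair over $A$ such that $r$ is unramified and $\alpha$ is a
root of the characteristic polynomial of $r(\phi_v)$. If $v\in S$, the pair is
admissible. If $v=p$ and $A$ is Artinian, it is admissible whenever $m$ is
divisible by a sufficiently high power of~$p$.
\end{lemma}

\begin{proof}
Unramified lifts are represented by a power series ring over~$\OL$. The ring $R'$
representing pairs as in the statement is a direct factor of a free quadratic
algebra over it, with non-zero discriminant. So $R'$ is reduced and $\OL$-flat,
and the points at which $\alpha$ differs from $\beta=\psi(v)/\alpha$ are dense.
If $v\in S$, all points of $R'$ are ordinary, and we are done.

Let $v=p$ and $p^nA=0$. The map $R'\to A$ factors through a reduced finite flat
quotient $A_1$ of $R'$ such that $\alpha-\beta$ is invertible in $A_1[1/p]$. Let
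$r_1$ be the representation over~$A_1$. The matrix
$e=(r_1(\phi_p)-\beta)/(\alpha-\beta)$ is an idempotent commuting with~$r_1$.
Choose $c$ with $p^ce\in M_2(A_1)$. If $\eps^m\equiv1\bmod p^{n+c}$, then
$$r_1\cdot\bigl(\eps^{-m}e+\eps^m(1-e)\bigr)$$
is a representation over $A_1$ of determinant $\psi$, congruent to $r_1$
modulo~$p^n$. Together with $\alpha$, it is ordinary at every point of~$A_1$, and
hence admissible. Its image over $A$ is $(r,\alpha)$.
\end{proof}

Let $B=\widehat{\bigotimes}_{v\mid Np}R_v$. This ring is reduced and $\OL$-flat,
and the tuples of ordinary points are dense in it. Let $\Sigma_{\min}$ be the set
of $\ell\in S$ at which $\rhobar$ ramifies, and $\Sigma_{\max}$ the set of
$\ell\in S$ with $\ell a_\ell^2=\psi(\ell)$ in~$k$. From now on, $\Sigma$ denotes
a set with $\Sigma_{\min}\subset\Sigma\subset\Sigma_{\max}$.

\begin{lemma}\label{lemma:components}
The space $\Spec B$ is a union of irreducible closed subsets $C_\Sigma$ of
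dimension at most $3s+2$, with the following property. On $C_\Sigma$, the
representation $r_\ell$ is unramified for $\ell\in S\smallsetminus\Sigma$, and
$\ell\alpha_\ell^2=\psi(\ell)$ for $\ell\in\Sigma$.
\end{lemma}

\begin{proof}
We first count the upper triangular pairs with lower diagonal character
$\chi_v(\alpha)$ that lift a given one over a finite extension of~$k$.

If $v\in P$ or $v=p$, such a pair is given by $\alpha$ and a cocycle with values
in $\mu=\psi\chi_v(\alpha)^{-2}$. Exactly one of $\overline\mu$ and
$\overline\eps$ is ramified at~$v$, so $H^2(G_v,\overline\mu)=0$ by local
duality. There is therefore no obstruction. By the Euler characteristic formula,
$Z^1(G_v,\overline\mu)$ has dimension $1$ for $v\in P$ and $2$ for $v=p$.

If $v=\ell\in S$, inertia acts unipotently, hence through its quotient $\Z_p(1)$,
with generator $\tau$ say. The relation $\phi_\ell\tau\phi_\ell^{-1}=\tau^\ell$
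shows that the pairs are given by
\begin{equation}\label{eq:node}
r(\phi_\ell)=\begin{pmatrix}\psi(\ell)/\alpha&b\\0&\alpha\end{pmatrix},\qquad
r(\tau)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
c\,\bigl(\ell\alpha^2-\psi(\ell)\bigr)=0.
\end{equation}
Imposing $c=0$ leaves $\alpha$ and $b$ free. Imposing $\ell\alpha^2=\psi(\ell)$
determines $\alpha$ and leaves $b$ and $c$ free. So there are two free parameters
at each $v\ne p$, and three at~$p$.

Inside $(\PP^1)^s$ over $\widehat{\bigotimes}\RR_v$, let $Z_\Sigma$ be the closed
subscheme on which the conditions in the statement hold and each $r_v$ acts by
$\chi_v(\alpha_v)$ on the quotient by the $v$-th line. Each line contributes one
more parameter. So the completed local rings of $Z_\Sigma$ at closed points are
power series rings in $3s+1$ variables over unramified extensions of~$\OL$. The
closed fibre is the product of the projective spaces of
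$\Hom_{G_v}(\rhobar,\lambda(\abar_v))$. These spaces are non-zero, by the choice
of $\abar_p$ and because $D^1(k)\ne\emptyset$. Being proper over a local ring
with connected closed fibre, $Z_\Sigma$ is connected. It is therefore integral
and $\OL$-flat, of dimension $3s+2$.

Let $C_\Sigma$ be the image of $Z_\Sigma$. It is closed and irreducible, of
dimension at most $3s+2$. Its $\overline{\Z}_p$-points are dense in it and
ordinary, so it lies in $\Spec B$. Conversely, by~\eqref{eq:node}, a tuple of
ordinary points lies on $C_\Sigma$ when $\Sigma$ is the set of primes of $S$ at
which it ramifies.
\end{proof}

\subsection{The functors $D^w_Q$}
Let $Q$ be a finite set of primes $\ell\nmid Np$ such that $\ell\equiv1\bmod p$
and $\rhobar(\phi_\ell)$ has distinct eigenvalues, one of which we label
$\abar_\ell$. We also write $Q$ for their product. Let $\Delta_Q$ be the maximal
$p$-quotient of $(\Z/Q\Z)^\times$, and $\aug_Q\subset\OL[\Delta_Q]$ the
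augmentation ideal.

Let $D^w_Q(A)$ consist of the deformations $\rho$ of $\rhobar$ with
determinant~$\psi$, unramified outside $NpQ$, together with elements $\alpha_v$
for $v\mid Np$ such that each $(\rho|G_v,\alpha_v)$ is admissible. It is
represented by a ring $R^w_Q$, topologically generated by the $\alpha_v$ and the
traces of Frobenius at any cofinite set of unramified primes~\cite{Carayol2}. We
omit $Q$ from the notation when it is empty.

At $\ell\in Q$, every lift of $\rhobar$ is a sum of two characters
\cite[Lemma~2.44]{DDT}. Let $\xi_\ell$ be the one lifting $\lambda(\abar_\ell)$.
The characters $\xi_\ell^{-2}|I_\ell$ factor through
$\Gal(\Q(\zeta_\ell)/\Q)$ and make $R^w_Q$ an $\OL[\Delta_Q]$-algebra, with
$R^w_Q/\aug_Q=R^w$. Adding a framing at each $v\mid Np$ gives a $B$-algebra
$R^\square_Q\simeq R^w_Q\llbracket y_1,\dots,y_{4s-1}\rrbracket$.

The next lemma is standard. We include the proof to show that $p=3$ and $p=5$
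need no extra hypothesis.

\begin{lemma}\label{lemma:TW}
There is an integer $d\ge0$ and, for each $n\ge1$, a set $Q_n$ as above of $d$
primes $\ell\equiv1\bmod p^n$, such that $R^\square_{Q_n}$ is a quotient of the
$B$-algebra $R_\infty=B\llbracket x_1,\dots,x_{d+s-2}\rrbracket$.
\end{lemma}

\begin{proof}
Let $W=H^1(\Z[1/Np],\ad^0\rhobar(1))$ and $d=\dim W$. Let $K$ be the field cut
out by $\rhobar$ and $\zeta_{p^n}$. Since $\rhobar$ is unramified at~$p$, we have
$\Gal(K/\Q)=\rhobar(G_\Q)\times(\Z/p^n\Z)^\times$. The central element $(1,-1)$
acts on $\ad^0\rhobar(1)$ by~$-1$, so this module has no cohomology for
$\Gal(K/\Q)$ in any degree.

The Greenberg--Wiles formula (see \cite[\S3.2]{Kisin} or \cite[\S3]{Gee}) now
shows that $R^\square_Q$ is topologically generated over $B$ by
$$|Q|+s-2+\dim\ker\Bigl(W\to\bigoplus_{\ell\in Q}
H^1(G_\ell,\ad^0\rhobar(1))\Bigr)$$
elements. Let $c$ be a cocycle with non-zero class in~$W$. By Chebotarev's
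theorem, it suffices to find $\sigma$ fixing $\zeta_{p^n}$ such that
$\rhobar(\sigma)$ has distinct eigenvalues and
$c(\sigma)\notin(\sigma-1)\ad^0\rhobar$. The last condition says that
$\tr(\rhobar(\sigma)c(\sigma))\ne0$.

Let $L\subset\ad^0\rhobar$ be the span of the traceless parts of the elements of
$\rhobar(G_\Q)$ with distinct eigenvalues. It is stable under $G_\Q$, and
non-zero because $\rhobar$ is odd. A non-scalar $g\in\rhobar(G_\Q)$ with a
repeated eigenvalue acts unipotently on~$L$. So it fixes a non-zero vector
of~$L$, which must be a multiple of the traceless part of~$g$. Thus $L$ contains
the traceless part of every element of the image, and $L=\ad^0\rhobar$ by
absolute irreducibility.

By inflation--restriction, there is $\tau\in G_K$ with $c(\tau)\ne0$. Since
$L=\ad^0\rhobar$, there is $\sigma$ fixing $\zeta_{p^n}$ such that
$\rhobar(\sigma)$ has distinct eigenvalues and
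$\tr(\rhobar(\sigma)c(\tau))\ne0$. As $c(\tau\sigma)=c(\tau)+c(\sigma)$, either
$\sigma$ or $\tau\sigma$ has the required property.
\end{proof}

\subsection{Newforms}\label{section:newforms}
Let $g=\sum c_n(g)q^n$ be a newform of weight $j\ge2$, character $\chi$ and level
$M$ prime to~$p$. We use the following facts (\cite{Carayol1} and
\cite[Theorem~2]{Wiles}).
\begin{itemize}
\item The representation $\rho_g$ has determinant $\chi\eps^{j-1}$, and its
conductor away from $p$ is~$M$.
\item Suppose that $\ell$ divides $M$, either exactly once or to the same power
as it divides $\cond(\chi)$. Then $\lambda(c_\ell(g))$ is a quotient of
$\rho_g|G_\ell$. If moreover $\chi$ is unramified at~$\ell$, then
$\rho_g|G_\ell$ is indecomposable.
\item If $c_p(g)$ is a unit, then $\lambda(u)$ is a quotient of $\rho_g|G_p$,
where $u$ is the unit root of $x^2-c_p(g)x+\chi(p)p^{j-1}$.
\end{itemize}
We also use Deligne's theorem that, for $\ell\nmid Mp$, the eigenvalues of
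$\rho_g(\phi_\ell)$ have complex absolute value $\ell^{(j-1)/2}$.

\begin{theorem}[Khare--Wintenberger, Hida]\label{theorem:newforms}
For each $\Sigma$ there is a newform $g_\Sigma$ of weight~$w$, character~$\psi$
and level $N_\Sigma=\cond(\psi)\prod_{\ell\in\Sigma}\ell$, with residual
representation~$\rhobar$, such that $c_v(g_\Sigma)$ lifts $\abar_v$ for all
$v\mid N_\Sigma p$.
\end{theorem}

\begin{proof}[References]
The representation $\rhobar$ is modular~\cite{KW1}. Being unramified at~$p$, it
has Serre weight~$p$ and stays absolutely irreducible over $\Q(\zeta_p)$.
Consider its deformations of determinant $\psi\eps^{p-1}$, unramified outside
$N_\Sigma p$, which are
\begin{itemize}
\item minimally ramified at the primes of $P$;
\item extensions of $\gamma_\ell$ by $\eps\gamma_\ell$ at $\ell\in\Sigma$, where
$\gamma_\ell$ is the unramified lift of $\lambda(a_\ell)$ dictated by the
determinant;
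\item ordinary and crystalline at $p$, with unramified quotient lifting
$\lambda(\abar_p)$.
\end{itemize}
These are among the local conditions of \cite[\S3]{KW2}. The global deformation
ring has dimension at least one and is finite over $\OL$
\cite[Proposition~4.5 and Theorem~10.1]{KW2}, so it has a point. By
\cite[Theorem~4.1]{KW1}, this point comes from a newform of weight~$p$. Its level
is $N_\Sigma$, since Deligne's theorem forces ramification at each prime
of~$\Sigma$.

The new quotient of Hida's Hecke algebra of tame level $N_\Sigma$ is finite and
torsion free over the Iwasawa algebra, and its classical primes correspond to the
ordinary eigenforms of tame conductor $N_\Sigma$
\cite[Theorems~2.1.2 and~2.2.2]{EPW}. As $w\equiv p\bmod(p-1)$, the component
through our form has a specialization of weight~$w$ and character~$\psi$, with
the same residual eigenvalues. Since $w>2$, this is the $p$-stabilization of a
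newform of level~$N_\Sigma$.
\end{proof}

\subsection{Modular curves and Hecke algebras}
We use the models of modular curves over $\Z_p$ on which the cusp $\infty$ is
rational, and we use the $q$-expansion principle~\cite{Katz} freely. Let $X^0_Q$
be obtained from $X$ by adding a $\Gamma_0(Q)$-structure, and let $X_Q\to X^0_Q$
be the usual cover with group~$\Delta_Q$. It is \'etale, also at the cusps,
because $X$ is a fine moduli space, $Q$ is squarefree and $\Delta_Q$ has odd
order. Let $\LL=\omega^w(-\mathrm{cusps})$ on either curve.

The group $(\Z/N\Z)^\times$ acts through a quotient of order prime to~$p$, so the
$\psi$-part of $H^0(X_Q,\LL)$ is a direct summand. Consider the algebra of
endomorphisms of this summand generated by $\Delta_Q$ and all the~$T_n$. Let
$\T^w_Q$ be its localization at
$$\bigl(\varpi,\ \aug_Q,\ T_\ell-a_\ell\ \ (\ell\nmid NpQ),\
T_v-\abar_v\ \ (v\mid NpQ)\bigr).$$
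Each $g_\Sigma$ gives a point of $\T^w$, after it is stabilized at each
$\ell\in S\smallsetminus\Sigma$ by an eigenvalue lifting~$a_\ell$. In particular
$\T^w\ne0$.

Let $u\in\T^w_Q$ be the unit root of $x^2-T_px+\langle p\rangle p^{w-1}$. Let
$\delta:G_\Q\to\Delta_Q$ be the character given by the action on $\zeta_Q$, and
put $\eta=\eps^{-m}\delta^{-1/2}$.

\begin{prop}\label{prop:hecke}
There is a surjection of $\OL[\Delta_Q]$-algebras $R^w_Q\to\T^w_Q$ with
$$\tr\rho(\phi_\ell)\mapsto\eta(\phi_\ell)T_\ell\ \ (\ell\nmid NpQ),\qquad
\alpha_\ell\mapsto\eta(\phi_\ell)T_\ell\ \ (\ell\mid N),\qquad
\alpha_p\mapsto\eta(\phi_p)u.$$
The ring $\T^w_Q$ is free over $\OL[\Delta_Q]$, and $\T^w_Q/\aug_Q=\T^w$ as
quotients of~$R^w$.
\end{prop}

\begin{proof}
By Atkin--Lehner theory, $\T^w_Q\subset\T^w_Q\otimes\overline{\Q}_p=\prod_g\T_g$,
with $g$ running over certain newforms of level dividing~$NQ$. In $\T_g$, the
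operator $T_\ell$ is the scalar $c_\ell(g)$, unless $\ell\in S\cup Q$ does not
divide the level of~$g$. In that case $T_\ell$ satisfies the characteristic
polynomial of $\rho_g(\phi_\ell)$.

By~\cite{Carayol2}, the $\rho_g$ come from one lift of $\rhobar$ to the reduced
subalgebra generated by $\Delta_Q$ and the $T_\ell$ with $\ell\nmid NpQ$. Its
twist $\rho$ by $\eta$ has determinant~$\psi$. Define the $\alpha_v$ by the
formulas in the statement. Admissibility may be checked in each~$\T_g$. If
$v\in S$ does not divide the level of~$g$, it follows from
Lemma~\ref{lemma:unramified}. In all other cases the pair is an ordinary point,
by \S\ref{section:newforms}. This defines the map.

At $\ell\in Q$, the representation $\rho_g|G_\ell$ is a sum of two characters. So
$\ell$ divides the level of $g$ only if the character of $g$ ramifies at~$\ell$.
Whether it does or not, the summand lifting $\lambda(\abar_\ell)$ is
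$\lambda(T_\ell)$. Hence $\xi_\ell$ maps to $\eta\lambda(T_\ell)$. Restricting to
inertia shows that our map is $\OL[\Delta_Q]$-linear. Its image therefore
contains the values of~$\eta$, and so contains $u$ and every~$T_\ell$. Thus it is
surjective.

Since $w>2$, the sheaf $\LL$ has no $H^1$ on either curve. Hence
$M=H^0(X_Q,\LL_{E/\OL})^\vee$ is the $\OL$-dual of $H^0(X_Q,\LL)$, and
$M/\aug_Q=H^0(X^0_Q,\LL_{E/\OL})^\vee$ is free over $\OL$, say of rank~$b$. By
Riemann--Roch, $M$ has rank $b\,|\Delta_Q|$. Nakayama's lemma now shows that $M$
is free over $\OL[\Delta_Q]$. The pairing $(T,f)\mapsto c_1(Tf)$ identifies
$\T^w_Q$ with a direct summand of~$M$. So $\T^w_Q$ is free too, and
$\T^w_Q/\aug_Q$ is the corresponding Hecke algebra on~$X^0_Q$.

By what we saw above, the newforms that contribute on $X^0_Q$ have level prime
to~$Q$. Stabilization by the eigenvalues lifting the $\abar_\ell$ therefore
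identifies the localized spaces of forms over $\overline{\Q}_p$ on $X$ and
on~$X^0_Q$, compatibly with the operators away from~$Q$. The generators of $R^w$
act through these operators, so the two quotients of $R^w$ agree.
\end{proof}

\subsection{Modularity lifting in weight \texorpdfstring{$w$}{w}}

\begin{theorem}\label{theorem:higher}
The map $R^w\to\T^w$ is an isomorphism.
\end{theorem}

\begin{proof}
Take $d$, $Q_n$ and $R_\infty$ from Lemma~\ref{lemma:TW}. Let
$S_\infty=\OL\llbracket y_1,\dots,y_{4s-1},z_1,\dots,z_d\rrbracket$, with maximal
ideal~$\n$, and let $\aug$ be the ideal generated by the variables. Put
$\T^\square_n=\T^w_{Q_n}\llbracket y_1,\dots,y_{4s-1}\rrbracket$. We have
surjections
$$R_\infty\to R^\square_{Q_n}\to\T^\square_n.$$
Sending the $1+z_j$ to generators of the cyclic factors of $\Delta_{Q_n}$ makes
the second one a map of $S_\infty$-algebras, which reduces modulo $\aug$ to
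$R^w\to\T^w$. We choose the coordinates $y_j$ compatibly with those for
$Q=\emptyset$, so that the resulting $B$-algebra structure on $\T^w$ does not
depend on~$n$.

For $n\ge i$, the ring $\T^\square_n/\n^i$ is free over $S_\infty/\n^i$, of rank
equal to the $\OL$-rank of~$\T^w$. Consider it together with its maps from
$R_\infty$ and $S_\infty$ and its map to $\T^w/\varpi^i$. For fixed~$i$ there are
finitely many such objects up to isomorphism. By a diagonal argument, we may pass
to a subsequence along which each of them is eventually constant. The limit over
$i$ is a quotient $\T_\infty$ of $R_\infty$, finite and free over $S_\infty$,
with a map of $B$-algebras $\T_\infty\to\T^w$.

Every irreducible component of $\Spec\T_\infty$ has dimension
$\dim S_\infty=4s+d$. By Lemma~\ref{lemma:components}, $\Spec R_\infty$ is the
union of the preimages $C'_\Sigma$ of the $C_\Sigma$, which are irreducible of
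dimension at most $(3s+2)+(d+s-2)=4s+d$. So each component of $\Spec\T_\infty$ is
one of the~$C'_\Sigma$.

Now consider the point of $\T_\infty$ given by~$g_\Sigma$. At $\ell\in\Sigma$ it
is ramified. At $\ell\in S\smallsetminus\Sigma$ we have
$\ell\alpha_\ell^2\ne\psi(\ell)$, since $\alpha_\ell$ has complex absolute value
one. So the component through this point can only be~$C'_\Sigma$. Hence
$\Spec\T_\infty=\Spec R_\infty$, and as $R_\infty$ is reduced,
$R_\infty=\T_\infty$.

It follows that, for any $c$, the kernel of $R_\infty\to\T_\infty/\n^i$ lies in
$\m_{R_\infty}^c$ when $i$ is large. For suitable~$n$, this kernel contains that
of $R_\infty\to\T^\square_n$. So the kernel of $R^\square_{Q_n}\to\T^\square_n$
lies in the $c$-th power of the maximal ideal. Reducing modulo~$\aug$, the same
holds for $R^w\to\T^w$. Since $c$ is arbitrary, this map is injective.
\end{proof}

\section{Katz modular forms}\label{section:katz}

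In this section $N$ and $\psi$ are as in Theorem~\ref{theorem:criterion}. Let
$Y\subset X$ be the complement of the cusps, and $Y^{\ord}=Y\cap X^{\ord}$. A
superscript $\psi$ denotes the direct summand of forms with character~$\psi$. A
form of given weight on $Y^{\ord}$, with coefficients in a torsion $\OL$-module,
is determined by its $q$-expansion. On $q$-expansions we have the operators
$$U\Bigl(\sum c_nq^n\Bigr)=\sum c_{np}q^n,\qquad
V\Bigl(\sum c_nq^n\Bigr)=\sum c_nq^{np}.$$
The Hasse invariant $\Ha$ is a form of weight $p-1$ modulo~$p$ with trivial
character and $q$-expansion~$1$. It vanishes exactly at the supersingular points.
For an $\OL$-module $A$ of finite length, with dual $A^\vee=\Hom_\OL(A,E/\OL)$,
left exactness gives
\begin{equation}\label{eq:coefficients}
H^0(-,\omega_A)=\Hom_\OL\bigl(A^\vee,H^0(-,\omega_{E/\OL})\bigr).
\end{equation}

The advantage of $Y$ is that all forms on it lift to characteristic zero, even in
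weight one.

\begin{lemma}\label{lemma:affine}
For $j\ge1$ and any $\OL$-module $M$, we have
$H^0(Y,\omega^j_M)^\psi=H^0(Y,\omega^j)^\psi\otimes M$. This module is stable
under $U+\psi(p)p^{j-1}V$.
\end{lemma}

\begin{proof}
The first claim holds because $Y$ is affine, and it reduces the second to
$M=\OL$. The Hecke operator $T_p$ on $H^0(Y_E,\omega^j)^\psi$ is given by the
stated formula. It preserves integrality of $q$-expansions, and hence of forms.
\end{proof}

For the rest of this section, $T_p$ denotes $U+\psi(p)V$.

\begin{lemma}\label{lemma:poles}
Let $W\subset H^0(Y^{\ord},\omega_k)^\psi$ be a subspace stable under $T_p$,
whose elements have poles of bounded order at the supersingular points. Then
$W\subset H^0(Y,\omega_k)$.
\end{lemma}

\begin{proof}
Let $i\ge0$ be least such that $\Ha^ig$ is regular on $Y$ for all $g\in W$.
Suppose that $i\ge1$, and put $j=1+i(p-1)\ge2$. Let $g\in W$. Both $g$ and $T_pg$
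have the $q$-expansions of elements of $H^0(Y,\omega^j_k)^\psi$. By
Lemma~\ref{lemma:affine} in weight~$j$, so does~$Ug$. Hence so does
$Vg=\psi(p)^{-1}(T_pg-Ug)$.

The space $H^0(Y,\omega^j_k)$ is defined over $\F_p$, so it is stable under
raising all $q$-expansion coefficients to the $p$-th power. This operation turns
$Vg$ into $g(q)^p$. The form $\Ha^{i-1}g^p$ has weight~$j$ and this
$q$-expansion, so it is regular on~$Y$. Then $(\Ha^{i-1}g)^p$ is regular, and so
is $\Ha^{i-1}g$. This holds for all $g\in W$, contradicting the choice of~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
By~\eqref{eq:coefficients}, $f$ is a map
$A^\vee\to H^0(X^{\ord},\omega_{E/\OL})^\psi$. Its image $F$ is finite, and it is
stable under $T_p$ because $T_pf=tf$. By Lemma~\ref{lemma:affine}, the module
$C=H^0(Y,\omega_{E/\OL})^\psi$ is divisible and stable under~$T_p$. Form the sum
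$C+F$ inside $H^0(Y^{\ord},\omega_{E/\OL})^\psi$.

The space $(C+F)[\varpi]$ is stable under $T_p$. It contains
$C[\varpi]=H^0(Y,\omega_k)^\psi$ with finite index, so its poles have bounded
order. By Lemma~\ref{lemma:poles}, it equals $C[\varpi]$. Since $C$ is divisible,
it has a complement in $C+F$. This complement is a torsion module with no
$\varpi$-torsion, hence zero. So the elements of $F$ are regular on $Y$ as well
as on $X^{\ord}$, and these two open sets cover~$X$.
\end{proof}

\section{Passage from weight \texorpdfstring{$w$}{w} to weight one}
\label{section:passage}

Let $A\in\CC$ be Artinian, and let $\Cusp_j(A)\subset A\llbracket q\rrbracket$ be
the module of $q$-expansions of cusp forms on $X$ of weight $j$ and
character~$\psi$ over~$A$.

\subsection{Systems of eigenvalues}
A \emph{system} over $A$ is a family $t=(t_\ell)$ of lifts of the~$a_\ell$,
indexed by all primes. Define $f=f_t=\sum_{n\ge1}c_nq^n$ by the formal identity
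$$\sum c_nn^{-z}=\prod_{\ell\mid N}(1-t_\ell\ell^{-z})^{-1}
\prod_{\ell\nmid N}\bigl(1-t_\ell\ell^{-z}+\psi(\ell)\ell^{-2z}\bigr)^{-1}.$$
The Euler factor at $p$ gives
\begin{equation}\label{eq:Tp}
Uf+\psi(p)Vf=t_pf.
\end{equation}
Call $t$ \emph{modular} if $f\in\Cusp_1(A)$. Call $t$ \emph{Galois} if some
element of $D^1(A)$ has $\tr\rho(\phi_\ell)=t_\ell$ for $\ell\nmid N$ and
$\alpha_\ell=t_\ell$ for $\ell\mid N$. A deformation is determined by its traces,
so Galois systems correspond to maps $R^1\to A$.

\begin{lemma}\label{lemma:duality}
Modular systems correspond to $\OL$-algebra maps $\T_\m\to A$, via
$T_\ell\mapsto t_\ell$.
\end{lemma}

\begin{proof}
Let $M=H^0(X,\omega_{E/\OL})_\m$. The diamond operators act on $M$ by~$\psi$,
since they form a group of order prime to~$p$. For $\ell\equiv1\bmod Np$, the
operator $T_\ell-2$ kills the constant term at every cusp. Some such $\ell$ has
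$a_\ell\ne2$, since otherwise the semisimple representation
$\rhobar|G_{\Q(\zeta_{Np})}$ would be trivial and $\rhobar$ would have abelian
image. So $M$ consists of cusp forms.

By the $q$-expansion principle, the pairing $(T,g)\mapsto c_1(Tg)$ now identifies
$M$ with $\Hom_\OL(\T_\m,E/\OL)$. By~\eqref{eq:coefficients}, we get
$H^0(X,\omega_A)_\m=\Hom_\OL(\T_\m,A)$, where a linear map $\mu$ corresponds to
$\sum\mu(T_n)q^n$. Algebra maps correspond to normalized eigenforms, and these
are the $f_t$ with $t$ modular.
\end{proof}

Choose $n\ge1$ with $p^nA=0$. Let $m$ be a positive multiple of $(p-1)p^{n-1}$,
and $w=2m+1$. Then $\eps^m=1$ and $p^{w-1}=0$ in~$A$. Given a system~$t$, put
$$A'=A[\alpha]/(\alpha^2-t_p\alpha+\psi(p)),\qquad\beta=t_p-\alpha.$$
This ring is free over $A$ on $1,\alpha$, and also on $1,\beta$. It is a product
of one or two objects of~$\CC$, one for each eigenvalue $\abar_p$ of
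$\rhobar(\phi_p)$. On each factor we apply \S\ref{section:prelim} with the
corresponding~$\abar_p$.

\begin{prop}\label{prop:equivalence}
The following are equivalent.
\begin{enumerate}
\item[(a)] Both $f$ and $Vf$ lie in $\Cusp_w(A)$.
\item[(b)] There is a deformation $\rho$ of $\rhobar$ to $A$ with
determinant~$\psi$, unramified outside~$Np$, such that
$\tr\rho(\phi_\ell)=t_\ell$ for $\ell\nmid Np$, the pair $(\rho|G_\ell,t_\ell)$
is admissible for $\ell\mid N$, and $(\rho|G_p,\alpha)$ is admissible over each
factor of~$A'$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Cusp_w(A')=\Cusp_w(A)\oplus\beta\,\Cusp_w(A)$, condition (a) says that
$f-\beta Vf\in\Cusp_w(A')$. This series has Euler factor
$(1-\alpha p^{-z})^{-1}$ at~$p$. It is therefore the normalized formal eigenform
of weight~$w$ with eigenvalues $t_\ell$ for $\ell\ne p$ and $\alpha$ at~$p$. So
(a) holds exactly when these eigenvalues define a map from $\T^w$ to each factor
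of~$A'$.

By Theorem~\ref{theorem:higher}, this says that there is a deformation as in (b)
over each factor of~$A'$. Such deformations together define a map to $A'$ from
the universal deformation ring of $\rhobar$ unramified outside~$Np$. That ring is
generated by traces of Frobenius, so the map lands in~$A$. Admissibility at
$\ell\mid N$ descends to $A$, because $A\to A'$ is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
We first show that, for any $m$ as above, (a) holds if and only if $t$ is
modular. The $p^{n-1}$-th powers of local lifts of $\Ha$ agree modulo~$p^n$, and
so they glue. A power of the resulting form is a form $h$ of weight $w-1$
modulo~$p^n$, with trivial character and $q$-expansion~$1$, which is invertible
on~$X^{\ord}$.

If $t$ is modular, multiplication by $h$ shows that $f\in\Cusp_w(A)$. The Hecke
operator at $p$ acts on $\Cusp_w(A)$ as~$U$, so $Uf\in\Cusp_w(A)$. Then
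$Vf\in\Cusp_w(A)$ by~\eqref{eq:Tp}. Conversely, if $f\in\Cusp_w(A)$, division by
$h$ gives a cuspidal form of weight one on $X^{\ord}$ with $q$-expansion~$f$.
By~\eqref{eq:Tp} and Theorem~\ref{theorem:criterion}, it extends to~$X$.

Next we show that (b) holds for some $m$ if and only if $t$ is Galois. If $t$ is
Galois, then (b) holds for suitable $m$ by Lemma~\ref{lemma:unramified}.
Conversely, assume~(b). Subtracting the equation defining $A'$ from the first
relation in~\eqref{eq:relations}, and expanding the second, we get
$$\alpha\bigl(t_p-\tr\rho(\phi_p)\bigr)=0,\qquad
(\rho(\sigma)-1)\rho(\phi_p)-\alpha\,(\rho(\sigma)-1)=0\quad(\sigma\in I_p).$$
Here $\rho$ has entries in~$A$, while $1,\alpha$ is a basis of~$A'$. Comparing
coefficients of $\alpha$ gives $\rho(\sigma)=1$ and $\tr\rho(\phi_p)=t_p$. So $t$
is Galois.

By Proposition~\ref{prop:equivalence}, a system is therefore modular if and only
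if it is Galois. The case $A=k$ shows that $\m$ is a proper, hence maximal,
ideal. Lemma~\ref{lemma:duality} then gives a bijection
$\Hom(\T_\m,A)=\Hom(R^1,A)$ for all Artinian $A\in\CC$, natural in~$A$. It is
induced by an isomorphism $R^1\simeq\T_\m$, which has the stated effect on
generators.\qed

\begin{thebibliography}{EPW06}

\bibitem[Bao26]{Bao}
C.~Bao, \emph{Applications of patching the coherent cohomology of modular
curves}, arXiv:2604.12830.

\bibitem[BP22]{BP}
G.~Boxer and V.~Pilloni, \emph{Higher Hida and Coleman theories on the modular
curve}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~16.

\bibitem[BT99]{BT}
K.~Buzzard and R.~Taylor, \emph{Companion forms and weight one forms}, Ann. of
Math. (2) \textbf{149} (1999), 905--919.

\bibitem[Cal18]{Cal}
F.~Calegari, \emph{Non-minimal modularity lifting in weight one}, J. Reine Angew.
Math. \textbf{740} (2018), 41--62; arXiv:1502.00029.

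\bibitem[CG18]{CG}
F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles
method}, Invent. Math. \textbf{211} (2018), 297--433.

\bibitem[Car86]{Carayol1}
H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes
modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986),
409--468.

\bibitem[Car94]{Carayol2}
H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs
dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

\bibitem[DDT97]{DDT}
H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's last theorem}, in Elliptic
curves, modular forms \& Fermat's last theorem, International Press, 1997,
2--140.

\bibitem[EPW06]{EPW}
M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in
Hida families}, Invent. Math. \textbf{163} (2006), 523--580.

\bibitem[Gee22]{Gee}
T.~Gee, \emph{Modularity lifting theorems}, Essent. Number Theory \textbf{1}
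(2022), 73--126.

\bibitem[Gro90]{Gross}
B.~H. Gross, \emph{A tameness criterion for Galois representations associated to
modular forms (mod $p$)}, Duke Math. J. \textbf{61} (1990), 445--517.

\bibitem[IKM22]{IKM}
S.~B. Iyengar, C.~B. Khare and J.~Manning, \emph{Congruence modules and the
Wiles--Lenstra--Diamond numerical criterion in higher codimensions},
arXiv:2206.08212.

\bibitem[Kat73]{Katz}
N.~M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in
Modular functions of one variable III, Lecture Notes in Math. \textbf{350},
Springer, 1973, 69--190.

\bibitem[KW09a]{KW1}
C.~Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I)},
Invent. Math. \textbf{178} (2009), 485--504.

\bibitem[KW09b]{KW2}
C.~Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (II)},
Invent. Math. \textbf{178} (2009), 505--586.

\bibitem[Kis09]{Kisin}
M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of
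Math. (2) \textbf{170} (2009), 1085--1180.

\bibitem[Ser73]{Serre}
J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in Modular
functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer,
1973, 191--268.

\bibitem[Sno18]{Snowden}
A.~Snowden, \emph{Singularities of ordinary deformation rings}, Math. Z.
\textbf{288} (2018), 759--781.

\bibitem[TW95]{TW}
R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke
algebras}, Ann. of Math. (2) \textbf{141} (1995), 553--572.

\bibitem[Wie14]{Wiese}
G.~Wiese, \emph{On Galois representations of weight one}, Doc. Math. \textbf{19}
(2014), 689--707.

\bibitem[Wil88]{Wiles}
A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular
forms}, Invent. Math. \textbf{94} (1988), 529--573.

\end{thebibliography}

\end{document}
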